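\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BDC}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\roim}[1]{{R#1}_*}
\newcommand{\opb}[1]{#1^{-1}}
\newcommand{\fut}[1]{{#1}^{\uparrow}}
\newcommand{\pas}[1]{{#1}^{\downarrow}}
\DeclareMathOperator{\supp}{supp}


\title{Global propagation without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The micro-support of~\cite{KS90} records the codirections in which the
cohomology of a sheaf fails to extend locally.  In~\cite{DS98},
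D'Agnolo and Schapira turned this local information into a global
vanishing theorem, which they applied to hyperbolic systems.  The
purpose of this note is to give a simpler proof of their theorem.

The setting is a manifold $M$, a closed subset $Z\subset M\times M$
which contains the diagonal, and a closed cone $\lambda\subset T^*M$
which controls the micro-support of the constant sheaf on $Z$.  The
theorem states that a sheaf $F$ has no global cohomology if its support
is $Z$-proper and its micro-support meets $-\lambda$ only in the
zero-section.  The original proof takes the dualizing complex of $Z$ as
a kernel and shows that the associated transform kills
$F\otimes\omega_M$.  It then returns to $F$ by means of the adjunction
formula for kernels and of a splitting lemma obtained from Verdier
duality.

Here we just pull $F$ back to $Z$ by the second projection.  No
cohomology class is lost, because the diagonal is a section of this
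projection.  No class survives, because the direct image of the
pull-back by the first projection is zero.  Thus Verdier duality,
dualizing complexes and the adjunction for kernels all drop out, and
neither of the two auxiliary results of~\cite[\S2]{DS98} is needed.

Two ideas are due to D'Agnolo and Schapira: to kill a transform of $F$
by showing that it is locally constant, and to get a splitting from the
diagonal.  Our contribution is to apply them directly to the pull-back
of $F$.  We know of no proof of the theorem in this generality other
than theirs.  Its corollary for convex cones is recalled without proof
in~\cite[\S6]{Sc13}.  Jubin and Schapira~\cite{JS16} (see
also~\cite[\S6]{Sc26}) obtain global propagation by cutting $F$ along
closed sets and taking direct images, as we do, but they assume that
the cone is convex and that there is a Cauchy time function.  They also
point out an error in~\cite[Proposition~4.4~(ii)]{DS98}.  This concerns
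the construction of examples, and does not affect the theorem discussed
here.

\section{Statement of the results}

\subsection{Micro-support}

Manifolds are of class $C^\infty$ and countable at infinity.  We fix a
field $k$, and write $\BDC(k_M)$ for the bounded derived category of
sheaves of $k$-vector spaces on a manifold $M$.  For $A\subset M$
locally closed, $k_A$ is the constant sheaf on $A$ extended by zero,
and $F_A=k_A\otimes F$.  The zero-section of $T^*M$ is again denoted by
$M$.  A cone of $T^*M$ is a subset $\lambda$ stable by positive
dilations of the fibers.  We set $\lambda^a=-\lambda$, and sums of
cones are taken fiberwise.

The micro-support $SS(F)$ of $F\in\BDC(k_M)$ is the closed cone of
$T^*M$ defined as follows (see~\cite[\S5.1]{KS90}).  A covector lies
outside $SS(F)$ when it has a neighborhood $\Omega$ such that
$(\rsect_{\{\varphi\geq\varphi(x)\}}F)_x=0$ for every point $x$ and
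every smooth function $\varphi$ with $(x;d\varphi(x))\in\Omega$.

\subsection{Propagators}

The two definitions below are those of~\cite[\S1.3]{DS98}.  Let $q_1$
and $q_2$ be the projections of $M\times M$, let $\Delta$ be its
diagonal, and let $Z\subset M\times M$ be closed.  For $A\subset M$, put
$$
\pas A=q_1(Z\cap\opb{q_2}A),\qquad \fut A=q_2(Z\cap\opb{q_1}A).
$$

\begin{definition}
A locally closed set $A\subset M$ is \emph{$Z$-proper} if the map $q_1$
is proper on $Z\cap\opb{q_2}\overline A$, and every connected component
of $M$ has a point outside $\pas{\overline A}$.
\end{definition}

\begin{definition}
Let $\lambda\subset T^*M$ be a closed cone.  The pair $(Z,\lambda)$ is
a \emph{propagator} if
\begin{equation}\label{hy:diag}
\Delta\subset Z,
\end{equation}
and every $(x,y;\xi,\eta)\in SS(k_Z)$ satisfies
\begin{gather}
(y;\eta)\in\lambda, \label{hy:cone}\\
\eta=0\ \Longrightarrow\ \xi=0, \label{hy:trans1}\\
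\xi=0\ \Longrightarrow\ \eta=0. \label{hy:trans2}
\end{gather}
The propagator is \emph{convex} if, in addition,
$\lambda+\lambda\subset\lambda$ and $\lambda\cap\lambda^a\subset M$.
\end{definition}

\subsection{Propagation theorems}

\begin{theorem}[{\cite[Theorem~1.3]{DS98}}]\label{th:main}
Suppose that $(Z,\lambda)$ is a propagator on $M$.  If $F\in\BDC(k_M)$
has $Z$-proper support and satisfies $SS(F)\cap\lambda^a\subset M$, then
$$
\rsect(M;F)=0.
$$
\end{theorem}

No convexity is required of $\lambda$, and no constructibility of $Z$
or $F$.  In applications one uses the following consequence, where the
support of $F$ is arbitrary.

\begin{corollary}[{\cite[Corollary~1.4]{DS98}}]\label{co:main}
Suppose that $(Z,\lambda)$ is a convex propagator on $M$, and that
$F\in\BDC(k_M)$ satisfies $SS(F)\cap\lambda^a\subset M$.  Then
\begin{itemize}
\item[(i)] $\rsect_W(M;F)=0$ for every closed $Z$-proper set $W$ with
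$SS(k_W)\subset\lambda^a$,
\item[(ii)] $\rsect(M;F_U)=0$ for every open $Z$-proper set $U$ with
$SS(k_U)\subset\lambda$.
\end{itemize}
\end{corollary}

\section{Proof of the results}

\subsection{Review on sheaves}

We use four general properties of the micro-support, all from
\cite[\S5.4]{KS90}.  Let $X$ and $Y$ be manifolds, and $q_1,q_2$ the
projections of $X\times Y$.

\begin{itemize}
\item[(a)] (Proposition~5.4.5.)  If $F\in\BDC(k_Y)$, then
$$
SS(\opb{q_2}F)\subset\{(x,y;0,\eta)\colon (y;\eta)\in SS(F)\}.
$$

\item[(b)] (Proposition~5.4.14.)  If $F_1,F_2\in\BDC(k_X)$ and
$SS(F_1)\cap SS(F_2)^a\subset X$, then
$$
SS(F_1\otimes F_2)\subset SS(F_1)+SS(F_2).
$$

\item[(c)] (Proposition~5.4.4.)  If $E\in\BDC(k_{X\times Y})$ and $q_1$
is proper on $\supp(E)$, then
$$
SS(\roim{q_1}E)\subset\{(x;\xi)\colon (x,y;\xi,0)\in SS(E)
\text{ for some }y\}.
$$

\item[(d)] (Proposition~5.4.5, for the map from $X$ to a point.)  If
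$G\in\BDC(k_X)$ and $SS(G)\subset X$, then the sheaves $H^j(G)$ are
locally constant.
\end{itemize}

\subsection{Proof of Theorem~\ref{th:main}}

Let $p\colon Z\to M$ be the restriction of $q_2$.  By~\eqref{hy:diag},
$p$ has the section $\delta(y)=(y,y)$.  Hence the composite of the
pull-back maps
\begin{equation}\label{eq:retract}
H^j(M;F)\xrightarrow{\ p^*\ }H^j(Z;\opb pF)
\xrightarrow{\ \delta^*\ }H^j(M;F)
\end{equation}
is the identity.  Set
$$
E=k_Z\otimes\opb{q_2}F,\qquad G=\roim{q_1}E.
$$
As $E$ is the extension by zero of $\opb pF$ from the closed set $Z$,
the middle term of~\eqref{eq:retract} is
$H^j(M\times M;E)\simeq H^j(M;G)$.  So it suffices to show that $G=0$.

We have
\begin{equation}\label{eq:key}
(x,y;\xi,\eta)\in SS(k_Z),\quad (y;-\eta)\in SS(F)
\quad\Longrightarrow\quad \eta=0,\ \xi=0.
\end{equation}
Indeed, $(y;-\eta)\in SS(F)\cap\lambda^a$ by~\eqref{hy:cone}, so that
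$\eta=0$, and then $\xi=0$ by~\eqref{hy:trans1}.

By (a) and~\eqref{eq:key}, the sheaves $k_Z$ and $\opb{q_2}F$ satisfy
the hypothesis of~(b).  Every point of $SS(E)$ is therefore of the form
$$
(x,y;\xi,\eta+\eta'),\qquad\text{with }
(x,y;\xi,\eta)\in SS(k_Z),\quad (y;\eta')\in SS(F).
$$
If $\eta+\eta'=0$, then $\xi=0$, again by~\eqref{eq:key}.  Since $q_1$
is proper on $Z\cap\opb{q_2}\supp(F)$, which contains $\supp(E)$, we
get $SS(G)\subset M$ from~(c).  By~(d), the sheaves $H^j(G)$ are
locally constant.  They vanish off the closed set $\pas{\supp(F)}$,
hence at some point of each connected component of $M$.  Thus $G=0$.
\qed

\begin{remark}
Properties (a), (c) and (d) also enter the proof in~\cite{DS98}.  That
proof needs, in addition, the micro-support estimate for $\rhom$, once
for the kernel $\rhom(k_Z,\omega_{M\times M})$ and once for the
transform it defines.  We use (b) once instead.  The kernel adjunction,
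the twist by $\omega_M$, and the splitting of $\omega_M$ off
$R{q_2}_!\,\omega_Z$ (Lemma~2.1~(ii) of loc.~cit.) are all replaced by
the identity $p\circ\delta=\mathrm{id}_M$.  For constant coefficients,
the splitting~\eqref{eq:retract} corresponds to part~(i) of that lemma,
which is stated there but not used.
\end{remark}

\begin{remark}
The argument gives a little more than Theorem~\ref{th:main}.

(i) Condition~\eqref{hy:trans2} was not used.  It does not follow from
the other three, as one sees with $M=\R$, $Z=\{y\geq x-x^2\}$ and
$\lambda=\{\eta\geq0\}$.

(ii) Let $A\subset M$ be locally closed, and set
$Z_A=Z\cap\opb{q_1}A$.  Proper base change gives
$\rsect(Z_A;\opb pF)\simeq\rsect(A;G|_A)=0$.  Taking $A=\{x\}$, we find
that $F$ has no cohomology on the forward set of any point.  If
$\fut A\subset A$, then $p$ maps $Z_A$ to $A$ with section $\delta|_A$,
and we get $\rsect(A;F|_A)=0$.
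\end{remark}

\subsection{Proof of Corollary~\ref{co:main}}

For completeness we include the deduction, which is that
of~\cite[\S2.4]{DS98}.  Part~(i) requires the companion of (b), also in
\cite[Proposition~5.4.14]{KS90}: if $SS(F_1)\cap SS(F_2)\subset M$, then
$SS(\rhom(F_1,F_2))\subset SS(F_1)^a+SS(F_2)$.

Put $F'=\rhom(k_W,F)$ in case~(i), and $F'=k_U\otimes F$ in case~(ii).
The support of $F'$ is a closed subset of $W$ or of $\overline U$, so it
is $Z$-proper.  The estimate just recalled in case~(i), and (b) in
case~(ii), give $SS(F')\subset SS(F)+\lambda$.  Suppose that
$\eta+\mu=-\mu'$, with $\eta\in SS(F)$ and $\mu,\mu'\in\lambda$.  Then
$\eta=-(\mu+\mu')\in\lambda^a$, so that $\eta=0$, and
$\mu=-\mu'\in\lambda\cap\lambda^a$ vanishes too.  Hence
$SS(F')\cap\lambda^a\subset M$, and Theorem~\ref{th:main} gives
$\rsect(M;F')=0$.
\qed

\end{document}
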